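\documentclass[3p,times]{elsarticle}
\usepackage{amsmath,amssymb}
\newcommand{\Q}{{\cal Q}}
\newcommand{\A}{{\cal A}}
\newcommand{\M}{{\cal M}}
\newcommand{\V}{{\cal V}}
\newcommand{\bw}{\bar w}
\newcommand{\bx}{\bar x}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Tr}{{\rm Tr}}

\begin{document}

\begin{frontmatter}

\title{Real and virtual next-to-next-to-leading-order logarithms in $J/\psi$ and $\Upsilon$ hadroproduction in association with a photon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute next-to-next-to-leading-order (NNLO) corrections, real and virtual, to the direct production of a $J/\psi$ or an $\Upsilon$ with a photon in the Colour-Singlet Model. We treat gluon fusion at large $P_T$, with the photon separated from the quarkonium, and use no infrared cut-off. The yield has no $P_T^{-4}$ term at this order. For its $P_T^{-6}$ term, we give in closed form the double logarithm of the longitudinal yield and the single logarithm of the transverse one, as functions of the quarkonium--photon momentum imbalance. For acoplanar events, we obtain the whole logarithmic term of the longitudinal yield and the complete transverse yield, hence the polarisation at NNLO. The high-energy amplitudes with one or two final-state gluons follow from a single compact formula. We find that the tree-level (NNLO$^\star$) evaluation carries one logarithm too many. At $50$~GeV, this spurious term multiplies the NLO $J/\psi$ yield by about nine, whereas the true leading logarithm changes it by some tens of per cent.
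\end{abstract}

\end{frontmatter}

\section{Introduction}

Radiative corrections to the production of a $^3S_1$ quarkonium $\Q$ in the Colour-Singlet (CS) Model are unusual, since they change the power with which the spectrum falls~\cite{Campbell,Review}. For $\Q+\gamma$, the leading order (LO, $\alpha\alpha_S^2$) scales as $P_T^{-8}$. The next-to-leading order (NLO), computed by Li and Wang for the CS~\cite{LiWang1} and later for the colour-octet channels~\cite{LiWang2}, scales as $P_T^{-6}$.

Lansberg~\cite{Lansberg} estimated the order $\alpha\alpha_S^4$ with the NNLO$^\star$ method of~\cite{Artoisenet}, which keeps the tree-level graphs and imposes $s_{ij}>s^{\rm min}$ on all pairs of light partons. He found a longitudinal yield one order of magnitude above the NLO, mostly from $gg\to\Q\gamma gg$, and attributed it to new $P_T^{-4}$ topologies. For inclusive production, Ma, Wang and Chao~\cite{MWC} then argued that such an enhancement comes from double logarithms of the cut-off, and Shao~\cite{Shao} found no giant $K$ factor with infrared-safe cuts. Neither study included virtual corrections at that order. A NNLO computation now exists for pseudoscalar quarkonium hadroproduction~\cite{Huss}, but we know of none for $\Q+\gamma$, for which recent work has turned to high-energy factorisation~\cite{Alimov}.

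The $P_T^{-6}$ terms are known to arise from the fragmentation of a heavy-quark pair~\cite{KQS,KMQS,FLMR}. The corresponding functions have been computed at order $\alpha_S$~\cite{KQS,MQZ}. The work closest to ours is that of Lee and Sterman~\cite{LeeSterman}, who iterated their evolution to two loops for the $J/\psi$ energy spectrum in $e^+e^-$ annihilation.

In this work, we apply this framework to $gg\to\Q+\gamma+X$, directly on helicity amplitudes. We first derive the wide-angle amplitudes and the NLO yield. We then compute the NNLO terms for each polarisation, in the momentum-imbalance distribution and for acoplanar events, and compare them with the NNLO$^\star$. This is not a complete NNLO computation, and each formula indicates the terms which are left out.

\section{Cross section at NLO}

\subsection{Observables and power counting}\label{sec:setup}

The quarkonium has momentum $P$, mass $M=2m$ and radial wave function at the origin $R(0)$. We work at leading order in the heavy-quark velocity. The photon has momentum $k$, and $P_T\sim k_T\gg M$. It lies at a finite distance $\Delta R$ from the $\Q$ and is isolated from the partons by a smooth cone~\cite{Frixione}. We consider the gluon-fusion channel with $n_f$ light flavours and no second heavy pair in the final state.\footnote{At this order, closed heavy-quark loops bring no further logarithm once the coupling is that of the $n_f$-flavour theory.} We set $\mu_r=\mu_f=k_T$ and
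\begin{equation}
a=\frac{\alpha_S(k_T)}{2\pi},\qquad L=\ln\frac{k_T^2}{M^2},\qquad \beta_0=\frac{11N-2n_f}{3},\qquad N=3 .
\end{equation}
We study two observables. The first is the distribution in $z=P_T/k_T$ for $0<z<1$, integrated over the azimuthal angle $\Delta\phi$ between the $\Q$ and the $\gamma$. The second is the yield of acoplanar events, $\Delta\phi\neq\pi$.

Up to order $P_T^{-6}$, the cross section factorises as~\cite{KQS,KMQS}
\begin{equation}\label{fact}
d\sigma=\sum_f d\hat\sigma_{\gamma+f}\otimes D_{f\to\Q}+\sum_{\nu} d\hat\sigma_{\gamma+[Q\bar Q(\nu)]}\otimes {\cal D}_{[Q\bar Q(\nu)]\to\Q}.
\end{equation}
Here $f$ is a parton and $\nu$ labels the spin and colour of a collinear pair. The $d\hat\sigma$ are massless and include the parton densities. The fragmentation functions are computed at the scale $M$ in the CS Model, and their evolution up to $k_T$ generates all the powers of $L$. Eq.~(\ref{fact}) was derived for inclusive production, and we use it with the isolated photon included in the hard part. This is the assumption on which our loop-level results rest.

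The photon is emitted in the hard part. A heavy-quark line created inside the jet thus carries no photon, and colour and charge conjugation require at least three gluons to be attached to it. The lowest-order amplitudes of this kind are:
\begin{itemize}
\item $gg\to\gamma g$ at one loop (order $eg^3$), followed by $g\to\Q gg$ (order $g^3$);
\item $gg\to\gamma q\bar q$ (order $eg^2$), followed by $q\to\Q qgg$ or by $q\bar q\to\Q gg$ (order $g^4$).
\end{itemize}
They are of order $eg^6$ and have at least two final-state partons. Each parton removed costs at least one more power of $g$. Even their interference with the $eg^4$ amplitude for $gg\to\Q\gamma gg$ is of order $\alpha\alpha_S^5$. Up to NNLO, therefore, \emph{there is no $P_T^{-4}$ term}, and the heavy pair evolves without mixing with light partons.

\subsection{Wide-angle emissions}\label{sec:amp}

The CS amplitude is $R(0)/\sqrt{4\pi m}$ times the amplitude for a $Q$ and a $\bar Q$, each of momentum $P/2$, in a normalised colour-singlet spin-triplet state. Take all momenta outgoing, with one photon and $n$ gluons. A heavy-quark propagator splits these bosons into two sets $I$ and $J$, and its denominator is $(p_I^2+p_J^2-M^2)/2$. The invariants $p_I^2$ and $p_J^2$ are both non-negative if the incoming gluons are in the same set, and both non-positive otherwise. At wide angles, the limit $m\to0$ is thus smooth. Chirality then leaves only the longitudinal state $(|{-+}\ra+|{+-}\ra)/\sqrt2$.

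For massless quarks of momenta $x_1K$ and $x_2K$, we write the $(-,+)$ amplitude as $\sqrt{x_1x_2}\,W(x_1,x_2)$, with
\begin{equation}\label{W}
W=\sqrt2\,e e_Q(\sqrt2 g)^n\sum_\sigma t^\sigma \A(\sigma;x_1,x_2).
\end{equation}
The sum is over the gluon orderings, $t^\sigma$ is the ordered product of colour matrices and $\Tr\, t^bt^c=\delta^{bc}/2$. By charge conjugation, the $(+,-)$ amplitude follows from $x_1\leftrightarrow x_2$ and $t^\sigma\to(-1)^nt^{\tilde\sigma}$, where $\tilde\sigma$ is the reversed ordering.

Let $C(p,\sigma,q)=\la p\sigma_1\ra\la\sigma_1\sigma_2\ra\cdots\la\sigma_nq\ra$, with $C(p,\emptyset,q)=\la pq\ra$. The maximally-helicity-violating (MHV) amplitude with one negative-helicity boson $i$ is~\cite{ManganoParke}
\begin{equation}\label{mhv}
\frac{\la Qi\ra^3\la\bar Qi\ra}{C(Q,\sigma,\bar Q)\la\bar QQ\ra}\times\frac{\la Q\bar Q\ra}{\la Q\gamma\ra\la\gamma\bar Q\ra},
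\end{equation}
where the second factor sums the photon insertions. For collinear quarks with $x_1+x_2=1$, it gives, up to a phase,
\begin{equation}\label{born}
\A=\frac1{x_2}\,\frac{\la Ki\ra^4}{\la K\gamma\ra^2\,C(K,\sigma,K)} .
\end{equation}
By the Schouten identity, the sum of $\la\sigma_l\sigma_{l+1}\ra/(\la\sigma_lK\ra\la K\sigma_{l+1}\ra)$ around a cycle telescopes to zero, so that
\begin{equation}\label{cyc}
\sum_{{\rm cyclic}\ \sigma}\frac1{C(K,\sigma,K)}=0 .
\end{equation}
A colour trace is cyclic. All MHV amplitudes, and their parity conjugates, therefore vanish for a singlet pair. This explains the $P_T^{-8}$ scaling at LO.

For two negative-helicity bosons, we use the MHV-vertex rules~\cite{CSW,CSWq}. (MHV methods were applied to meson production in~\cite{HKRS}.) The amplitude is a sum of graphs with two vertices of the MHV type, joined by a scalar propagator. An off-shell momentum $q$ is assigned the spinor $q|\eta]$, with $\eta$ arbitrary.

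If the propagator is a gluon, the two quarks and the photon sit on one vertex, which has the form~(\ref{born}). Such graphs cancel in the trace by Eq.~(\ref{cyc}). When that vertex has a single gluon leg, Eq.~(\ref{cyc}) applies to the other vertex.

If the propagator is a quark, it carries $uP+p_I$, where $u=1-\bar u$ is the momentum fraction of the $Q$. We choose $|\eta]=|P]$, so that its spinor $|\kappa\ra=p_I|P]$ does not depend on $u$. Multiplying two vertices~(\ref{mhv}), only one of which carries the photon factor, we obtain
\begin{equation}\label{master}
\M_n=\frac{e e_Q(\sqrt2g)^nR(0)}{\sqrt{\pi mN}}\sum_\sigma\big[\Tr\,t^\sigma+(-1)^n\Tr\,t^{\tilde\sigma}\big]\sum_{I|J}
\frac{\epsilon_I\,\la Pi\ra^3\la Pj\ra\la\kappa i\ra\la\kappa j\ra^3}
{\la P\kappa\ra\la P\gamma\ra\la\gamma\kappa\ra\,C(P,I,\kappa)\,C(\kappa,J,P)\,(p_I^2+p_J^2)} .
\end{equation}
The inner sum runs over the cuts of $\sigma$ into an initial segment $I$ and a final segment $J$. The photon is added either to $I$ ($\epsilon_I=1$) or to $J$ ($\epsilon_I=-1$); it enters $p_I$ or $p_J$ but not the chains $C$. Each set must contain one negative-helicity boson, $i\in I$ and $j\in J$. The limit $|\eta]\to|P]$ removes the terms with $J=\{j\}$ and sets $\la\kappa i\ra/\la i\kappa\ra=-1$ when $I=\{i\}$. Away from $u=1/2$, each term of the $(-,+)$ amplitude is modified by
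\begin{equation}\label{udep}
\frac{4}{p_I^2+p_J^2}\ \to\ \frac1{\bar u\,(\bar u\,p_I^2+u\,p_J^2)} .
\end{equation}

With four or five bosons, every non-vanishing helicity configuration has either two negative or two positive helicities. Eq.~(\ref{master}) and its parity conjugate thus give the whole of $gg\to\Q\gamma g$ and $gg\to\Q\gamma gg$ at leading power. This includes the double $t$-channel gluon exchanges. The mass only enters through the prefactor, so that both processes scale as $P_T^{-6}$ and are purely longitudinal at wide angles.

\subsection{Collinear emissions}\label{sec:coll}

Let $K$ now be the total momentum of the jet containing the quarkonium, with $P=zK$. We use
\begin{equation}
y=1-z,\qquad w=\frac z2,\qquad \bw=1-w,\qquad \bw-w=\bw^2-w^2=y .
\end{equation}
The logarithms come from steps strongly ordered in angle, for which we recall the rules. They are the amplitude form of the one-loop evolution of~\cite{KMQS,FLMR}.

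A gluon of colour $c$ and helicity $h$ is emitted with momentum fraction $y'$ and transverse momentum $y'\theta$ relative to the pair, $\theta$ being complex. The $q\to qg$ splitting amplitudes~\cite{ManganoParke} give
\begin{equation}\label{real}
W\to\frac{\sqrt2 g}{y'\theta_h}\Big[r_h\,t^c\,W(x_1+y',x_2)-\bar r_h\,W(x_1,x_2+y')\,t^c\Big],\qquad
r_-=\frac{x_1+y'}{x_1},\quad \bar r_+=\frac{x_2+y'}{x_2},\quad r_+=\bar r_-=1,
\end{equation}
with $\theta_+=\theta$ and $\theta_-=\theta^*$ up to a phase. For the $(+,-)$ pair, $h$ is reversed in $r_h$ and $\bar r_h$.

If the emission takes the total fraction of the pair from $Z$ to $Z'$, its phase space is $(Z'/Z)\,y'dy'\,d|\theta|^2/16\pi^2$. The ratios $Z'/Z$ multiply to $z$, and the final amplitude is $w\,W(w,w)$. Each emission therefore has the measure $d\tau\,dy'/y'$, with $d\tau=(\alpha_S/2\pi)\,d\ln|\theta|^2$, and there is an overall factor $z^3|R(0)|^2/16\pi m$.

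A virtual step consists of a gluon exchange~\cite{ERBL} and of two self-energies. In light-cone gauge, with gluon fractions restricted to exceed $\delta$, the self-energies give $C_F[3/2-\ln(x_1x_2/\delta^2)]$. The exchange has the colour factor $C_R=C_F$ for a singlet and $C_R=-1/2N$ for an octet. Their sum is
\begin{equation}\label{virt}
\frac{dW}{d\tau}=C_R\,\V W+(C_F-C_R)\Big(\frac32-\ln\frac{x_1x_2}{\delta^2}\Big)W,\qquad
(\V W)(u)=\int_0^1du'\,V(u',u)\,\big[W(u')-W(u)\big].
\end{equation}
Here $u=x_1/(x_1+x_2)$, and $V(u',u)=(u'/u)\,[1+1/(u-u')]$ for $u'<u$, with $V(\bar u',\bar u)=V(u',u)$. The regulator $\delta$ is the same for real and virtual gluons and must cancel.

The last real gluon turns an octet into a singlet, with the colour weight $1/2N$. We call an octet amplitude \emph{antisymmetric} if its $(+,-)$ partner is $-W(x_2,x_1)$. On adding the two helicity states in Eq.~(\ref{real}) at $x_1=x_2=w$, the symmetric part cancels and the antisymmetric part doubles. With $x=w+y'$, the squared matrix element is then replaced by
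\begin{gather}
d\omega_L=\frac{|R(0)|^2}{16\pi m}\frac{z^3}{N}\frac{dy'}{y'}\,d\tau\,\big(|E_-|^2+|E_+|^2\big),\label{wL}\\
E_-[W]=\frac xw W(x,w)-W(w,x),\qquad E_+[W]=W(x,w)-\frac xwW(w,x),\label{E}
\end{gather}
where $|W|^2=\Tr\,WW^\dagger$.

The mass matters at $|\theta|\sim\theta_m=m/w$. In the quasi-collinear limit~\cite{CDT}, $1/\theta$ becomes $\theta^*/(|\theta|^2+\theta_m^2)$, which cuts off the logarithm. There is also a helicity-flip amplitude, in which $r_h/\theta_h$ is replaced by $(y'/w)\,\theta_m/(|\theta|^2+\theta_m^2)$. The flips of the $Q$ and of the $\bar Q$ lead to the same transverse states, and charge conjugation again selects the antisymmetric part. Since $\int d|\theta|^2\,\theta_m^2/(|\theta|^2+\theta_m^2)^2=1$, the sum over the two transverse states is
\begin{equation}\label{wT}
d\omega_T=\frac{|R(0)|^2}{16\pi m}\frac{z^3}{N}\frac{dy'}{y'}\,\frac{\alpha_S(M)}{2\pi}\,\frac{2y'^2}{w^2}\big(|W(x,w)|^2+|W(w,x)|^2\big).
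\end{equation}

For $gg\to\gamma+[Q\bar Q]$, Eq.~(\ref{born}) gives $W=W_0/x_2$ with $W_0\propto[t^{c_1},t^{c_2}]$. This is an antisymmetric octet. The conjugate helicities contribute equally, and the averaged square is
\begin{equation}
\overline{|W_0|^2}=e^2e_Q^2g^4\,\frac{2N}{N^2-1}\,\frac{\hat s^4+\hat t^4+\hat u^4}{\hat s^3\hat t\hat u}.
\end{equation}
For $W=1/x_2$ and $y'=y$, we have $E_+=0$ and $E_-=y/(w^2\bw)$. The photon balances $K$, so that $z=P_T/k_T$. Including the factor $1/16\pi\hat s^2$, we find
\begin{equation}\label{xs}
\frac{d\sigma_{L,T}}{dk_T^2\,d\eta_\gamma\,d\eta_\Q\,dz}=x_ag(x_a)\,x_bg(x_b)\,
\frac{4\pi\alpha\alpha_S^2e_Q^2|R(0)|^2}{m}\,\frac{\hat s^4+\hat t^4+\hat u^4}{\hat s^5\,\hat t\,\hat u}\,\frac{1-z}{z(2-z)^2}\,F_{L,T}(z).
\end{equation}
The gluon fractions $x_{a,b}$ and the Mandelstam variables are those of massless $2\to2$ kinematics with transverse momentum $k_T$ and rapidities $\eta_\gamma$, $\eta_\Q$. At NLO,
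\begin{equation}\label{nlo}
F_L=aL+{\cal O}(a),\qquad F_T=2a\,(w^2+\bw^2)=a\,(1+y^2).
\end{equation}

\section{Cross section and Polarisation at NNLO}

\subsection{Longitudinal yield}\label{sec:L}

Integrating $d\tau$ from $M$ to $k_T$ gives $\tau=aL+\beta_0a^2L^2/4+\dots$, and two ordered steps give $\tau^2/2$. Hence $F_L=\tau+\rho_L\tau^2/2$. The coefficient $\rho_L$ is the sum of three terms, each normalised to the one-step weight $y/(w^4\bw^2)$.

\paragraph{Two real gluons} They have fractions $y_1$ and $y_2=y-y_1$, and the pair must remain an octet after the first one. We split the colour products in Eq.~(\ref{real}) into a commutator and an anticommutator. The anticommutator gives a symmetric amplitude and drops out. The commutator has the colour weight $N/4$ and multiplies $r_hW(x_1+y_1,x_2)+\bar r_hW(x_1,x_2+y_1)$. For $W=1/x_2$ and $x_1+x_2+y_1=1$, this is
\begin{equation}\label{Wpm}
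W^+=\frac2{x_2},\qquad W^-=\frac{1-x_2}{x_1x_2}+\frac1{1-x_1}
\end{equation}
for $h=\pm$. With $x=w+y_2=\bw-y_1$ and $\bx=1-x$, Eq.~(\ref{E}) yields
\begin{equation}
E_+[W^+]=0,\quad E_-[W^+]=\frac{2y_2(1-y_1)}{w^2x},\quad
E_-[W^-]=\frac{y_2}{w^2\bw}\Big(\frac{\bw}x+\frac w{\bx}\Big),\quad E_+[W^-]=-y_1E_-[W^-].
\end{equation}
With the measure $dy_1/(y_1y_2)$, we obtain
\begin{equation}
\rho_{RR}=\frac N4\,\big\la G_L\big\ra,\qquad \la G\ra\equiv\int_\delta^ydy_1\Big(\frac1{y_1}-\frac1y\Big)G,
\end{equation}
where
\begin{align}
G_L&=\frac{4\bw^2(1-y_1)^2}{x^2}+(1+y_1^2)\Big(\frac{\bw}x+\frac w{\bx}\Big)^2\nonumber\\
&=4\bw^2+y^2+\frac{\bw^2(1+4w^2+\bw^2)}{x^2}+\frac{w^2(1+w^2)}{\bx^2}
+\frac{2\bw(w+4w\bw-\bw^2+w\bw^2)}{x}+\frac{2w(\bw-w^2+\bw w^2)}{\bx}.
\end{align}
In terms of $\Lambda=\ln(y/\delta)$ and $\ell=\ln(\bw/w)$, the integrals are
\begin{equation}\label{ints}
\la1\ra=\Lambda-1,\quad
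\Big\la\frac1x\Big\ra=\frac{\Lambda}{\bw}-\frac{w\ell}{\bw y},\quad
\Big\la\frac1{\bx}\Big\ra=\frac\Lambda w-\frac{\bw\ell}{wy},\quad
\Big\la\frac1{x^2}\Big\ra=\frac{\Lambda-1+\ell}{\bw^2},\quad
\Big\la\frac1{\bx^2}\Big\ra=\frac{\Lambda-1-\ell}{w^2}.
\end{equation}
Substituting $w=(1-y)/2$ and $\bw=(1+y)/2$, we get
\begin{equation}
\rho_{RR}=2N\Lambda-\frac N8(9+7y^2)-\frac{N}{16y}(7-8y+4y^2+y^4)\,\ell .
\end{equation}

\paragraph{Virtual correction to the octet} Direct integration gives $\V(1/x_2)=(3/2+\ln x_2)/x_2$ at $x_1+x_2=1$. By Eq.~(\ref{virt}), $W$ is multiplied by $1+v\,d\tau$, with
\begin{equation}\label{v}
v(x_1,x_2)=\frac32C_F-\frac N2\ln\frac{x_1x_2}{\delta^2}-\frac{\ln x_2}{2N}.
\end{equation}
Only $E_-$ interferes with the Born term, whence
\begin{equation}
\rho_{VR}=\frac2y\big[\bw^2v(\bw,w)-w^2v(w,\bw)\big]=3C_F-N\ln\frac{w\bw}{\delta^2}-\frac{\bw^2\ln w-w^2\ln\bw}{Ny}.
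\end{equation}

\paragraph{Virtual correction to the singlet} We now need the singlet amplitude at $x_1\neq x_2$. From Eq.~(\ref{real}), it vanishes for $h=+$ and is proportional to $1/[x_1x_2(1-x_1)]$ for $h=-$. Adding the $(+,-)$ state, we obtain the shape $1/[(1-\zeta^2)(1-\xi^2\zeta^2)]$, with $\zeta=2u-1$ and $\xi=w/\bw$. At $u=1/2$, $\V$ acts on an even function as
\begin{equation}
\V f=\int_0^1d\zeta\,\frac{(1-\zeta)(2+\zeta)}{\zeta}\,\big[f(\zeta)-f(0)\big].
\end{equation}
For $f=1/(1-\xi^2\zeta^2)$, this gives
\begin{equation}\label{Phi}
\Phi(\xi)=\frac32+\Big(\frac1{2\xi^2}-1\Big)\ln(1-\xi^2)-\frac1{2\xi}\ln\frac{1+\xi}{1-\xi},\qquad\Phi(1)=\frac32-\ln2 .
\end{equation}
Partial fractions then lead to
\begin{equation}
\rho_{RV}=2C_F\,\frac{\Phi(1)-\xi^2\Phi(\xi)}{1-\xi^2}=2C_F\Big[\frac32+\ln\frac{\bw}2-\frac{1+w}2\ln y-\frac{w^2}y\ln2\bw\Big].
\end{equation}

The regulator cancels between $\rho_{RR}$ and $\rho_{VR}$. Our result for the function $F_L$ of Eq.~(\ref{xs}) is
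\begin{equation}\label{FL}
F_L=F_L^{\rm NLO}+\frac{a^2L^2}{2}\Big(\rho_L+\frac{\beta_0}2\Big)+{\cal O}(a^2L),
\end{equation}
with
\begin{align}
\rho_L={}&3C_F+N\ln\frac{y^2}{w\bw}-\frac N8(9+7y^2)-\frac N{16y}(7-8y+4y^2+y^4)\ln\frac{\bw}w
-\frac{\bw^2\ln w-w^2\ln\bw}{Ny}\nonumber\\
&+2C_F\Big[\frac32+\ln\frac{\bw}2-\frac{1+w}2\ln y-\frac{w^2}y\ln2\bw\Big].\label{rhoL}
\end{align}

\subsection{Transverse yield}\label{sec:T}

The helicity flip takes place at the scale $M$ and has to be the last step. Indeed, a collinear singlet pair of helicity zero cannot become a transverse $\Q$ without radiating, and colour forbids it to radiate a single gluon. The NNLO logarithm is thus given by one octet step followed by Eq.~(\ref{wT}).

Inserting Eq.~(\ref{Wpm}), the real term is $(N/4)\la G_T\ra/(w^2+\bw^2)$, where
\begin{align}
G_T&=4\bw^2+\frac{4w^2\bw^2}{x^2}+\bw^2\Big(\frac{\bw}x+\frac w{\bx}\Big)^2+\Big(\frac{\bw}x-y\Big)^2\nonumber\\
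&=4\bw^2+y^2+\frac{\bw^2(1+4w^2+\bw^2)}{x^2}+\frac{w^2\bw^2}{\bx^2}+\frac{2\bw(w\bw^2-y)}x+\frac{2w\bw^3}{\bx}.
\end{align}
The virtual term is $2[\bw^2v(\bw,w)+w^2v(w,\bw)]/(w^2+\bw^2)$. With Eqs.~(\ref{ints}) and (\ref{v}), $\delta$ cancels again. Expressing $\alpha_S(M)$ through $a$, we obtain
\begin{equation}\label{FT}
F_T=a\,(1+y^2)\Big[1+aL\Big(\rho_T+\frac{\beta_0}2\Big)\Big]+{\cal O}(a^2),
\end{equation}
with
\begin{align}
\rho_T={}&3C_F+N\ln\frac{y^2}{w\bw}-\frac{2(\bw^2\ln w+w^2\ln\bw)}{N(1+y^2)}\nonumber\\
&-\frac{N}{8(1+y^2)}\Big[14+4y+14y^2+\frac{1-10y+14y^2-2y^3+y^4}{y}\ln\frac{\bw}w\Big].\label{rhoT}
\end{align}
This is the entire logarithmic dependence of the transverse yield at NNLO.

\subsection{Acoplanar events and polarisation}\label{sec:aco}

For $\Delta\phi\neq\pi$, the hard process needs a recoiling parton and starts with $gg\to\gamma+[Q\bar Q]+g$. The NLO yield is then $|\M_3|^2$, and a single evolution step gives the whole NNLO logarithm.

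For the virtual step, set $\xi_I=(p_J^2-p_I^2)/(p_J^2+p_I^2)$, with $|\xi_I|\le1$ as seen in Section~\ref{sec:amp}. By Eq.~(\ref{udep}), each term of Eq.~(\ref{master}) has the shape $1/[(1-\zeta)(1+\xi_I\zeta)]$. Its even part is
\[
\frac1{1+\xi_I}\Big[\frac1{1-\zeta^2}+\frac{\xi_I}{1-\xi_I^2\zeta^2}\Big].
\]
Hence $\V\M_3$ is Eq.~(\ref{master}) with each term multiplied by $[\Phi(1)+\xi_I\Phi(\xi_I)]/(1+\xi_I)$.

For the real step, we need the antisymmetric octet part of Eq.~(\ref{W}) for $n=3$,
\begin{equation}
W_8=4ee_Qg^3\sum_\sigma\tfrac12\big(t^\sigma+t^{\tilde\sigma}\big)_{\rm traceless}\;\A(\sigma;x_1,x_2).
\end{equation}
The $\A$ are the standard massless six-point tree amplitudes~\cite{ManganoParke}. They are finite for collinear quarks, since the photon is attached to the heavy line.

Let $d\Pi(K)$ be the phase space of $gg\to K+\gamma+g$, including the flux, the gluon densities and the sums and averages over helicities and colours. Under the integrals below, an event with pair momentum $K$ is counted at $P=zK$. Eqs.~(\ref{wL}) and (\ref{wT}) with $y'=y$ give
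\begin{align}
d\sigma_L={}&d\Pi(P)\Big[|\M_3|^2+2C_F\,aL\;{\rm Re}\big(\M_3^*\,\V\M_3\big)\Big]\nonumber\\
&+aL\,\frac{|R(0)|^2}{16\pi mN}\int_0^1dz\,d\Pi(K)\,\frac{z^3}{y}\Big(|E_-[W_8]|^2+|E_+[W_8]|^2\Big)+{\cal O}(\alpha\alpha_S^4L^0),\label{acoL}\\
d\sigma_T={}&a\,\frac{|R(0)|^2}{2\pi mN}\int_0^1dz\,d\Pi(K)\;zy\,\Big(|W_8(\bw,w)|^2+|W_8(w,\bw)|^2\Big)+{\cal O}(\alpha\alpha_S^5).\label{acoT}
\end{align}
Both integrals converge, as $E_\pm={\cal O}(y)$ and the beam energy bounds $z$ from below.

No constant is missing in Eq.~(\ref{acoT}). A massless hard part, at tree or loop level, only produces pairs of helicity zero, so that the flip~(\ref{wT}) is the sole source of transverse quarkonia at this order and power. The parameter $\lambda$ of the dilepton distribution $1+\lambda\cos^2\vartheta$ in the helicity frame is therefore
\begin{equation}\label{lambda}
\lambda=\frac{d\sigma_T-2d\sigma_L}{d\sigma_T+2d\sigma_L}=-1+\frac{d\sigma_T}{d\Pi(P)\,|\M_3|^2}+{\cal O}(\alpha_S^2).
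\end{equation}
For acoplanar events, this is the complete NNLO polarisation, up to power corrections.

\section{Discussion of the results at NNLO}

First, the amplitude~(\ref{master}) and the collinear rules were derived independently and can be compared. Take $n=3$ with helicities $(\gamma^-,1^+,2^+,3^-)$, and let gluon 3 become collinear to $P$. The singular terms are those with $I=\{3\}$ and those with $I=\{\gamma,1\}$, $J=(2,3)$ or $1\leftrightarrow2$. They contribute in the ratio $1:z/(1+y)$, and their sum is, up to a phase,
\begin{equation}
\M_3\to\frac{2\sqrt2\,ee_Qg^3R(0)}{\sqrt{\pi mN}}\;\Tr\big(t^{c_3}[t^{c_1},t^{c_2}]\big)\,\frac{\la K\gamma\ra^2}{\la K1\ra\la12\ra\la2K\ra}\,\frac1{w\bw\,\theta^*}.
\end{equation}
This agrees with Eqs.~(\ref{born}) and (\ref{real}), normalisation included. Moreover, for a constant $W$, Eqs.~(\ref{wL}) and (\ref{wT}) reproduce the shape $z(1-z)$ and the transverse-to-longitudinal ratio of the axial-octet fragmentation functions of~\cite{KQS}.

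Second, $\rho_L$ only depends on the Born process through the shape $1/x_2$, which $e^+e^-\to[Q\bar Q]+g$ shares. The function $\rho_L$ should thus correspond to the two-loop logarithm of~\cite{LeeSterman}. We have not compared the two term by term and claim no priority for it. What is new here, to our knowledge, is the NNLO term of the $\Q+\gamma$ cross section, the transverse logarithm~(\ref{rhoT}), the acoplanar results~(\ref{acoL})--(\ref{lambda}) and the amplitude~(\ref{master}).

Third, we can make the argument of~\cite{MWC} quantitative for this process. The $\Q$ and the $\gamma$ being colourless, a soft gluon $l$ multiplies the squared amplitude of $gg\to\Q\gamma g$ by $2g^2N\sum_{i<j}s_{ij}/(s_{il}s_{jl})$, the sum running over the three pairs of hard gluons. For each pair, the phase space is $ds_{il}\,ds_{jl}/(16\pi^2s_{ij})$, and both invariants are cut at $s^{\rm min}$. For small $s^{\rm min}$, the $P_T^{-6}$ terms thus obey
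\begin{equation}\label{star}
d\sigma^{{\rm NNLO}^\star}-d\sigma^{{\rm NLO}^\star}=3Na\,\Big[\ln^2\frac{k_T^2}{s^{\rm min}}+{\cal O}\Big(\ln\frac{k_T^2}{s^{\rm min}}\Big)\Big]\,d\sigma^{\rm NLO}.
\end{equation}
With $s^{\rm min}\sim m^2$, as in~\cite{Lansberg}, this adds two logarithms to the NLO yield. Eqs.~(\ref{FL}), (\ref{FT}) and (\ref{acoL}) show that only one is added when the virtual corrections are included.

Fourth, $P_T^{-4}$ terms do exist at order $\alpha\alpha_S^4$, but outside the channel or the region considered here. They come from $q\bar q\to\gamma g$ followed by gluon fragmentation and from heavy-quark fragmentation~\cite{RoySridhar}. They also come from $g\to\Q\gamma g$, where the photon is within $\Delta R\sim M/P_T$ of the quarkonium. Without isolation, the latter fragmentation function is $(24/5)\,e_Q^2\alpha/\alpha_S$ times the known one for $g\to\Q gg$~\cite{BraatenYuan,Zhang}, the number being the ratio $(1/4)/(5/96)$ of the colour and symmetry factors. No separation between the $\Q$ and the $\gamma$ was imposed in~\cite{Lansberg}, whose yield therefore contains a part of this term.

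\section{Phenomenology}

\subsection{Size of the corrections}

Table~\ref{tab} lists values of the two coefficients. As an illustration, take a $J/\psi$ with $m=1.5$~GeV, $n_f=3$, $k_T=50$~GeV and $a=0.02$, so that $L\simeq5.6$. Relative to the NLO logarithm, the correction~(\ref{FL}) is $(aL/2)(\rho_L+9/2)$. It decreases from $+44\%$ at $z=0.4$ to $-11\%$ at $z=0.9$. For the same parameters and $s^{\rm min}=m^2$, the double logarithm in Eq.~(\ref{star}) is about $9$. It is by itself of the size of the enhancement reported in~\cite{Lansberg}.

\begin{table}[h]
\centering
\begin{tabular}{c|cccccc}
$z$&0.4&0.5&0.6&0.7&0.8&0.9\\\hline
$\rho_L$&$3.3$&$2.1$&$0.7$&$-1.0$&$-3.2$&$-6.5$\\
$\rho_T$&$1.2$&$-0.1$&$-1.6$&$-3.6$&$-6.3$&$-10.9$
\end{tabular}
\caption{Values of Eqs.~(\ref{rhoL}) and (\ref{rhoT}) for $N=3$.}\label{tab}
\end{table}

As for the polarisation, the leading logarithms give
\begin{equation}
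\frac{d\sigma_T}{d\sigma_L}=\frac{1+y^2}{L}\Big[1+aL\Big(\rho_T-\frac{\rho_L}2+\frac{\beta_0}4\Big)\Big].
\end{equation}
At $z=0.8$, $\lambda$ moves from about $-0.83$ to about $-0.88$. The yield thus remains longitudinal, as found in~\cite{LiWang1,Lansberg}. These numbers are only indicative, since terms of relative order $1/L$ are omitted. For the $\Upsilon$, the same formulae apply, but a given $L$ requires a $k_T$ about three times larger.

\subsection{Colour-octet yield}

The dominance of the CS over the colour-octet yield advocated in~\cite{Lansberg} relied on the NNLO$^\star$ enhancement. For a photon separated from the quarkonium, neither a new power of $P_T$ nor the leading logarithm provides such an enhancement in gluon fusion. The octet yield of~\cite{LiWang2} should then be compared with the NLO CS yield, supplemented by Eqs.~(\ref{FL}) and (\ref{FT}).

\section{Conclusion}

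We have computed real and virtual NNLO corrections to the CS production of $J/\psi+\gamma$ and $\Upsilon+\gamma$ by gluon fusion at large transverse momentum. For a photon separated from the quarkonium, the yield still scales as $P_T^{-6}$ at this order, double $t$-channel gluon exchanges included.

For the momentum-imbalance distribution, the leading NNLO logarithm of each polarisation is given in closed form by Eqs.~(\ref{FL})--(\ref{rhoL}) and (\ref{FT})--(\ref{rhoT}). For acoplanar events, Eqs.~(\ref{acoL})--(\ref{lambda}) give all the NNLO logarithms and the complete NNLO polarisation. None of these results depends on a cut-off, and the leading NNLO$^\star$ term, Eq.~(\ref{star}), is absent from them.

We have not obtained the single logarithm of the longitudinal imbalance distribution, which requires the two-loop octet-to-singlet kernel and the NLO hard part. Nor have we obtained the non-logarithmic terms other than Eq.~(\ref{acoT}). These, together with the quark-initiated channels and the convolution with parton densities, are needed for a full NNLO prediction at the LHC.

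\end{document}
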